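\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{convention}[subsubsection]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ad}{adim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Isog}{Isog}
\DeclareMathOperator{\Spf}{Spf}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
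\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\us}{{}^{*}}

\begin{document}

\title[Nowhere density of isogeny orbits]{Nowhere density of isogeny orbits in Drinfeld modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a Drinfeld modular variety of arbitrary rank over a global function field, and let $Z\subset M$ be a subvariety. We first show that the isogeny orbit of $Z$ is $\infty$-adically nowhere dense in every irreducible subvariety of larger dimension. This is a strong form, at the infinite place, of the function field analogue of Fu's nowhere density conjecture. We then show that at each finite place, the isogeny orbit of a subvariety of positive codimension, defined over a finite extension of the local field, is nowhere dense in the good reduction locus.
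\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview and main theorems}

The isogeny orbit of a subvariety of a modular variety is a countable union of subvarieties. This paper is about the closure of such a union in a non-archimedean topology.

Over a countable field, it can be hard even to find a point outside the union. For the locus of Jacobians this was a question of Katz and Oort, answered in \cite{CO12,Tsi12} and by another method in \cite{MZ20}. The complex topology does not help, since the Hecke orbit of a single point is already dense. The $p$-adic topology behaves differently. Maulik and Poonen \cite{MP12} proved that the Picard number, in a family with good reduction, jumps only on a $p$-adically nowhere dense set. Fu \cite[Conj.~1.3]{Fu25} conjectured that the Hecke orbit of a proper subvariety of a Shimura variety of Hodge type is nowhere dense in the $\CC_p$-points.

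Fu has since proved a nowhere density theorem for orbits of \emph{quasi-compact} rigid spaces \cite{Fu26a}, and deduced the conjecture for projective unitary Shimura varieties which are globally uniformized by Drinfeld's space \cite{Fu26b}. Quasi-compactness cannot simply be dropped: \cite{Fu26a} also constructs a non-quasi-compact analytic curve in Drinfeld's space whose orbit is dense.

We consider the same question for Drinfeld modular varieties. Let $F$ be a global function field, let $\infty$ be a place of $F$, and let $A$ be the ring of functions regular outside $\infty$. Let $M$ be the moduli scheme of Drinfeld $A$-modules of rank $r$ with a level structure (cf. Notation \ref{nM}). For a subvariety $Z$, let $\Isog(Z)$ be the set of points whose Drinfeld module is isogenous to that of a point of $Z$. Over $\CC_\infty$, the variety $M$ is again uniformized by Drinfeld's space. However it is affine, so \emph{no} closed subvariety of positive dimension is quasi-compact as a rigid space. Our first theorem shows that algebraicity can replace quasi-compactness.

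\begin{theorem}\label{thm1} (cf. Thm. \ref{thminf})
Let $Y,Z\subset M_{\CC_\infty}$ be closed subvarieties, with $Y$ irreducible and $\dim Z<\dim Y$. Then $\Isog(Z)\cap Y(\CC_\infty)$ is nowhere dense in $Y(\CC_\infty)$.
\end{theorem}

\begin{rem}
\begin{enumerate}
\item The analogue of Fu's conjecture is the case where $Y$ is a component of $M_{\CC_\infty}$. We do not know of an earlier result on this analogue when $\dim Z>0$.
\item The proof applies to the whole $\GL_r(F_\infty)$-orbit of the preimage of $Z$ in Drinfeld's space.
\item One cannot replace $\CC_\infty$ by a local field. For $L/F_\infty$ quadratic, every $\GL_2(F)$-orbit in $L\smallsetminus F_\infty$ is dense.
\item As a consequence, if $Y$ and $Z$ are defined over $\overline F$, then $Y$ has a Zariski dense set of points of bounded degree outside $\Isog(Z)$, cf. Cor. \ref{cordeg}.
\end{enumerate}
\end{rem}

At a finite place $\wp$, the points isogenous to a given point of good reduction do not approach a cusp. They approach the boundaries of residue discs instead. Let $\CC_\wp$ be the completion of $\overline{F_\wp}$.

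\begin{theorem}\label{thm2} (= Thm. \ref{thmfin})
Let $\wp$ be a finite place prime to the level, and let $Z\subset M_{\overline{F_\wp}}$ be a closed subvariety with $\dim Z<r-1$. Then $\Isog(Z)\cap M(\mathcal O_{\CC_\wp})$ is nowhere dense in $M(\mathcal O_{\CC_\wp})$.
\end{theorem}

\begin{rem}
\begin{enumerate}
\item All isogenies are allowed, and the reduction may have any height.
\item At finite places our result falls short of the full analogue of the conjecture. We do not treat the bad reduction locus, nor subvarieties which are defined only over $\CC_\wp$. We prove nothing here about Shimura varieties.
\end{enumerate}
\end{rem}

Let us explain the idea at $\infty$. If the orbit is somewhere dense, then some sequence $x_i$ in it has a limit, in a large valued field, whose coordinates have many $\QQ$-linearly independent valuations. The isogenous points $y_i\in Z$ may go to the cusp, at several very different speeds. Each speed becomes visible after raising the coordinates of $y_i$ to a suitable power $q^{-N_i}$. We show that the limit of the $x_i$ can be rebuilt, one speed at a time, from these rescaled limits of the $y_i$, and that this uses at most $\dim Z$ parameters in total. The proof at $\wp$ also separates the speeds, but it uses formal functions in place of algebraic ones.

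\begin{rem}
Several ingredients are classical. Successive minima describe the cusps in Gekeler's work \cite{Gek19}. Step 1 of the proof of Prop. \ref{pblock} is the uniqueness part of Drinfeld's Tate uniformization \cite[\S 5, \S 7]{Dri74}. The universal cover in \S\ref{s41} is used as in \cite{Wei16}, and the relation between valuations of torsion points and lattices is familiar from \cite{GH94,FGL08}. Lem. \ref{lrigid} is close in spirit to the comparison of the Drinfeld and Lubin--Tate towers \cite{FGL08}; we prove it directly.
\end{rem}

\subsection{Structure of the paper}
In \S\ref{sec2}, we define the rescaled limits and two ways of counting their parameters. In \S\ref{sec3}, we study degenerating lattices and prove Thm. \ref{thm1}. In \S\ref{sec4}, we study formal modules and prove Thm. \ref{thm2}. The last two sections are independent of each other.

\subsection{Some notations and conventions}

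\begin{notation}\label{nM}
The level is a nonzero ideal of $A$ divisible by two distinct primes. By \cite[\S 5, \S 6]{Dri74}, $M$ is then an affine fine moduli scheme, smooth of relative dimension $r-1$ over the places prime to the level. Each component of $M_{\CC_\infty}$ is the quotient of Drinfeld's space $\Omega^r$ by a discrete group acting freely. Two Drinfeld modules over $\CC_\infty$ are isogenous exactly when their lattices are commensurable up to homothety.
\end{notation}

\begin{notation}
We write $C$ for $\CC_\infty$ or $\CC_\wp$, and $k\subset C$ for the algebraic closure of the prime field. We identify $k$ with the residue field of $C$. Valuations are denoted by $v$, and $v(C^\times)=\QQ$. The valuation of a tuple is the minimum of the valuations of its entries. For a valued field $L$, put
$$\rho(L):=\dim_\QQ\big(v(L^\times)\otimes\QQ\big).$$
We write $\tau$ for the $q$-power map; the value of $q$ is fixed at the start of \S\ref{sec3} and of \S\ref{sec4}.
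\end{notation}

\section{Scales and approximate dimension}\label{sec2}
In this section, we use an ultrapower to attach to a sequence in $C$ its limits at all scales. We then show that a trivially valued field contributes nothing to a count of parameters.

\subsection{Standard parts}

\begin{convention}
Fix a non-principal ultrafilter on $\mathbb N$, and write $\us X$ for the ultrapower of $X$. An \emph{internal} object is a sequence of objects modulo the ultrafilter. Constructions on internal objects are made term by term. Real numbers and integers are ordinary (\emph{standard}) unless we say otherwise. For positive $a,b\in\us\RR$, write $a\preceq b$ if $a/b$ is finite, $a\ll b$ if $a/b$ is infinitesimal, and $a\asymp b$ if $a\preceq b\preceq a$.
\end{convention}

\begin{construction}
The elements of $\us C$ whose valuation is bounded below by a real number form a valuation ring. Let $\EE$ be its residue field, and let $\st$ be the residue map. Then $\EE\supset C$ is algebraically closed. It has a valuation with values in $\RR$, given by $v(\st a)=\st v(a)$, and it is complete by a diagonal argument. If $L\subset C$ is a local field, then bounded elements of $\us L$ have standard parts in $L$.

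A \emph{scale} is an element $\sigma=q^N$ with $N\in\us\ZZ$. Define
$$\st_\sigma(a):=\st(a^{1/\sigma}),$$
whenever $v(a)/\sigma$ is bounded below by a real number. This is a place of $\us C$. For an algebraically closed subfield $L\subset\us C$, let $L_\sigma\subset\EE$ be the image of $L$ under this place. For $S\subset\EE$, let $\langle S\rangle$ be the smallest closed and algebraically closed subfield containing $S$. Note that $\rho(\langle S\rangle)=\rho(k(S))$.
\end{construction}

\begin{lemma}\label{lrank}
\begin{enumerate}
\item For an extension $L'/L$ of valued fields, $\rho(L')\le\rho(L)+\trdeg(L'/L)$. If the valuation ring of $L$ dominates a noetherian local domain $R$ with fraction field $L$, then $\rho(L)\le\dim R$.
\item If $L\subset\us C$ is algebraically closed and $\sigma_1\ll\cdots\ll\sigma_m$, then $\sum_j\rho(L_{\sigma_j})\le\rho(L)$.
\item Let $L_0$ be $k$ or $C$, and let $z\in\EE^n$. Then $\rho(L_0(z'))\ge\rho(L_0(z))$ for all $z'$ close enough to $z$.
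\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) consists of Abhyankar's inequalities \cite{Abh56}. In (2), the value groups of the $L_{\sigma_j}$ are distinct graded pieces of $v(L^\times)$ for a chain of convex subgroups. For (3), choose polynomials over $L_0$ whose valuations at $z$ form a basis of $v(L_0(z)^\times)\otimes\QQ$. They have the same valuations at $z'$.
\end{proof}

\begin{lemma}\label{lconj}
Let $L\subset\EE$ be closed and algebraically closed, let $z\in\EE\smallsetminus L$, and put $\delta=\sup_{c\in L}v(z-c)<\infty$. For each $m$, there are a complete algebraically closed extension $\EE'$ of $\EE$ and isometric $L$-embeddings $\iota_1,\dots,\iota_m:\EE\to\EE'$ such that $v(\iota_az-\iota_bz)=\delta$ for $a\ne b$.
\end{lemma}
\begin{proof}
Give $\EE(X_1,\dots,X_m)$ the Gauss valuation with $v(X_a)=\delta$. Then $v(z+X_a-c)=v(z-c)$ for all $c\in L$. Since $L$ is algebraically closed, $z\mapsto z+X_a$ defines an isometric embedding of $L(z)$. These embeddings extend to $\EE$ after enlarging the target, by amalgamation of real valued fields.
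\end{proof}

\subsection{Approximate dimension}

\begin{defn}
For $z\in\EE^n$, let $\ad(z)$ be the least $d$ such that $z$ is a limit of tuples $z'\in\EE^n$ with $\trdeg(C(z')/C)\le d$.
\end{defn}

By Lem. \ref{lrank}(1) and (3), we have
\begin{equation}\label{eqad}
\rho(C(z))\le 1+\ad(z).
\end{equation}

\begin{lemma}\label{lspec}
Let $z,w$ be tuples in $\EE$ such that $C(z,w)$ has residue field $k$. Let $\kappa\subset\EE$ be a trivially valued subfield containing $k$, and let $s\in\EE^d$. If the entries of $w$ lie in $\langle C,\kappa,s,z\rangle$, then $\ad(z,w)\le\ad(z)+d$.
\end{lemma}
\begin{proof}
Fix an integer $N$. Choose $w'$ with $v(w-w')>N$ whose entries are algebraic over $C(c,s,z)$, where $c\in\kappa^e$ is algebraically independent over $k$. There are polynomials $P_l$ over $C$ such that the following statement about $c$ is true:
\begin{itemize}
\item[$(\ast)$] there exist $s$ and $w'$ such that $v(w-w')>N$, and for each $l$ the polynomial $P_l(c,s,z,W)$ in $W$ is nonzero and vanishes at $w'_l$.
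\end{itemize}
Algebraically closed non-trivially valued fields admit quantifier elimination \cite{Rob56}. So $(\ast)$ is equivalent to a boolean combination of conditions $v(R(c))\le v(R'(c))$, where $R,R'$ are polynomials over $C(z,w)$. The residues of the entries of $c$ are algebraically independent over $k$, which is the residue field of $C(z,w)$. Hence $v(R(c))$ is the Gauss valuation of $R$. The same is true, for the finitely many polynomials involved, at any $c^0\in k^e$ outside a hypersurface. Thus $(\ast)$ holds for such a $c^0$, with new witnesses $s,w'$ in $\EE$.

Now take $z'$ very close to $z$ with $\trdeg(C(z')/C)\le\ad(z)$. By continuity of roots, $P_l(c^0,s,z',W)$ is nonzero and has a root $w''_l$ with $v(w_l-w''_l)>N$. The field $C(z',w'')$ has transcendence degree at most $\ad(z)+d$ over $C$.
\end{proof}

\section{Degenerating lattices and the infinite place}\label{sec3}
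In this section, $C=\CC_\infty$ and $\FF_q$ is the constant field of $F$. Fix a non-constant $t\in A$, and put $K=\FF_q((1/t))$. Normalize $v(t)=-1$, and write $\deg=-v$. In \S\ref{s31}, we prove a rigidity property of certain additive series. In \S\ref{s32}, these series appear as rescaled limits of exponentials of $\FF_q[t]$-lattices. We return to the ring $A$ in \S\ref{s33}.

\subsection{Two-sided additive series}\label{s31}

\begin{defn}
Let $\Psi=\sum_{i\in\ZZ}a_i\tau^i$ have coefficients in a complete algebraically closed extension of $\EE$.
\begin{enumerate}
\item Say $\Psi$ is \emph{tempered} if for all $R\in\RR$ and $\epsilon>0$, only finitely many $i$ satisfy $\deg a_i+q^iR>\epsilon$. In this case, put
$$\gamma_\Psi(R):=\max\big(0,\ \sup\nolimits_i(\deg a_i+q^iR)\big).$$
\item Let $\Psi_I(z)=\sum_{|i|\le I}a_iz^{q^i}$. Write $\Psi(z)\equiv w$ if $\limsup_{I\to\infty}\deg(\Psi_I(z)-w)\le0$.
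\end{enumerate}
\end{defn}

\begin{lemma}\label{lrigid}
Let $L\subset\EE$ be a closed and algebraically closed subfield containing $C$. Let $b\ge1$, let $U\subset L$ be a $K$-subspace of dimension $b$, and let $\phi=\sum_{l=0}^bg_l\tau^l$ with $g_l\in\mathcal O_L$ and $g_b\in\mathcal O_L^\times$. Let $\Psi\neq0$ be a tempered series over $\EE$ such that
\begin{equation}\label{eqM}
\phi\Psi=\Psi t,\qquad \Psi(u)\equiv0\ \text{ for all } u\in U.
\end{equation}
\begin{enumerate}
\item The coefficients of $\Psi$ lie in $L$.
\item If $z\in\EE$ and $\Psi(z)\equiv w$ for some $w\in L$, then $z\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Q=q^b$. Let $\EE'$ be any complete algebraically closed extension of $\EE$, and let $\cM$ be the group of tempered series over $\EE'$ satisfying \eqref{eqM}.

\textbf{Step 1:} Let $\Phi\in\cM$. The first equation in \eqref{eqM} gives
\begin{equation}\label{eqper}
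\gamma_\Phi(R+1)=Q\gamma_\Phi(R).
\end{equation}
If the non-decreasing function $\gamma_\Phi$ vanishes somewhere, then it vanishes everywhere, and so $\Phi=0$. Suppose $\Phi\ne0$. Then $\gamma_\Phi$ is positive, convex and piecewise linear, and its slopes are powers of $q$.

For each $R$, choose $c\in\EE$ of degree $R$. Let $P_{\Phi,R}(X)$ be the reduction of $\Phi(cX)$ after division by an element of degree $\gamma_\Phi(R)$. It is a finite sum of terms in $X^{q^i}$. Its number of distinct roots is the ratio of the right and left slopes of $\gamma_\Phi$ at $R$. By \eqref{eqM}, these roots include the residues of $u/c$ for $u\in U$ with $\deg u\le R$. The residues form a group isomorphic to $U_{\le R}/U_{<R}$.

By \eqref{eqper}, the product of the slope ratios over $0<R\le1$ is $Q$. The product of the orders of the groups $U_{\le R}/U_{<R}$ is $[U_{\le1}:U_{\le0}]=Q$ as well. The same holds on every interval $(R_0,R_0+1]$. Hence $P_{\Phi,R}$ has no other roots.

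\textbf{Step 2:} Let $\Phi,\Phi'\in\cM$ be nonzero. By Step 1, the ratio of the slopes of $\gamma_{\Phi'}$ and $\gamma_\Phi$ is a constant $q^j$. So $\gamma_{\Phi'}-q^j\gamma_\Phi$ is constant, and it is zero by \eqref{eqper}.

Suppose $j=0$, and use the same normalizations for $\Phi$ and $\Phi'$. Then $P_{\Phi',R}$ and $P_{\Phi,R}$ have the same roots and the same degree, so $P_{\Phi',R}=\zeta(R)P_{\Phi,R}$. Here $\zeta(R)$ is the residue of $a_i'/a_i$, for any term $a_i\tau^i$ of $\Phi$ which dominates at $R$. Thus $\zeta(R)$ is locally constant, hence constant. Comparing dominant terms in \eqref{eqM} gives $\zeta(R+1)=\zeta(R)^Q$, so $\zeta\in\FF_Q$.

It follows that the subgroups $\cM_j=\{\Phi\in\cM:\gamma_\Phi\le q^{-j}\gamma_\Psi\}$ satisfy $[\cM_j:\cM_{j+1}]\le Q$.

\textbf{Step 3:} Suppose a coefficient $a_i$ of $\Psi$ is not in $L$, and let $\delta$ be as in Lem. \ref{lconj} for $a_i$. Choose $R$ with $q^iR>\delta+1$, and then $j\geq 0$ with $q^{-j}\gamma_\Psi(R)<1$. Take $Q^j+1$ embeddings as in that lemma. The corresponding conjugates of $\Psi$ lie in $\cM_0$, so two of them differ by an element of $\cM_j$. The difference of their $i$-th coefficients has degree at most $q^{-j}\gamma_\Psi(R)-q^iR<-\delta$. This contradiction proves (1).

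For (2), fix $R$. For $I$ large, $\Psi_I$ maps the disc $\{\deg\le R\}$ onto the disc $\{\deg\le\gamma_\Psi(R)\}$, and the latter contains $\Psi_I(z)-w$. So $\Psi_I(z-z')=w$ for some $z'$ with $\deg z'\le R$. By (1), $z-z'\in L$. Now let $R\to-\infty$.
\end{proof}

\subsection{Limits of lattices}\label{s32}
In this subsection, a lattice is a discrete finitely generated $\FF_q[t]$-submodule $\Lambda\subset C$. Let $E_\Lambda(z)=z\prod_{0\ne\lambda\in\Lambda}(1-z/\lambda)$. Let $\phi_\Lambda\in C\{\tau\}$ be the polynomial with $E_\Lambda(tz)=\phi_\Lambda(E_\Lambda(z))$. Put
$$n_\Lambda(R)=\#\{\lambda\in\Lambda:\deg\lambda\le R\},\qquad G_\Lambda(R)=R+\sum_{0\ne\lambda\in\Lambda}\max(0,R-\deg\lambda).$$
Then $G_\Lambda(R)$ is the maximum of $\deg c_i+q^iR$ over the terms $c_i\tau^i$ of $E_\Lambda$. The product formula also gives
\begin{equation}\label{eqE}
\deg E_\Lambda(z)=G_\Lambda\big(\min\nolimits_{\lambda\in\Lambda}\deg(z-\lambda)\big).
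\end{equation}
Every lattice has a basis $\mu_1,\dots,\mu_n$ which is orthogonal over $K$, with $\deg\mu_1\le\cdots\le\deg\mu_n$, cf. \cite{Gek19}. Suppose $0\le\deg\mu_1<1$. Then $G_\Lambda(R)=\int_0^Rn_\Lambda$, and counting gives
\begin{equation}\label{eqn}
q\le\frac{n_\Lambda(R+1)}{n_\Lambda(R)}\le q^n\quad(R\ge0),\qquad q^{-n}\le\frac{G_\Lambda(R)}{n_\Lambda(R)}\le2\quad(R\ge1).
\end{equation}

\begin{notation}\label{nblock}
Let $\Lambda$ be an \emph{internal} lattice of rank $n$, with an orthogonal basis as above and with $0\le\deg\mu_1<1$. Let $L\subset\us C$ be the algebraic closure of the field generated over $C$ by the coefficients of $\phi_\Lambda$. Put
$$N_i=\lfloor\deg\mu_i\rfloor\in\us\ZZ,\qquad u_i=\st(t^{-N_i}\mu_i).$$
The $u_i$ are orthogonal, hence $K$-linearly independent. Let $b_1<\cdots<b_{m-1}$ be the indices $i$ for which $N_{i+1}-N_i$ is infinite, and let $b_m=n$. Define scales
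$$\sigma_1=1,\qquad\sigma_j=n_\Lambda(\deg\mu_{b_j})\quad(2\le j\le m).$$
By \eqref{eqn}, we have $\sigma_1\ll\cdots\ll\sigma_m$.
\end{notation}

\begin{prop}\label{pblock}
We have $u_1,\dots,u_{b_1}\in\langle L_{\sigma_1}\rangle$. For $j\ge2$, we have
$$u_1,\dots,u_{b_j}\in\langle C,L_{\sigma_j},u_1,\dots,u_{b_{j-1}}\rangle.$$
\end{prop}
\begin{proof}
The functional equation shows that the coefficients of $E_\Lambda$ of standard index lie in $L$. Since $G_\Lambda(R)$ is finite for all $R\in\RR$, their standard parts define a nonzero entire function $\overline E$ over $\langle L_{\sigma_1}\rangle$, and $\overline E(\st z)=\st E_\Lambda(z)$. For $i\le b_1$, the element $\st\mu_i$ is a zero of $\overline E$. This proves the first assertion.

Let $j\ge2$, and write $b=b_{j-1}$, $\sigma=\sigma_j$, $N=N_{b+1}$. Let $\Lambda'$ be the internal lattice spanned by $\mu_1,\dots,\mu_b$. For $R\in\RR$, put
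$$\gamma(R)=\st\big(G_{\Lambda'}(N+R)/\sigma\big).$$
We have $n_{\Lambda'}(N)\asymp\sigma$. So \eqref{eqn} shows that $0<\gamma(R)<\infty$, and that $\gamma(R)\to0$ as $R\to-\infty$.

\textbf{Step 1:} the polynomial. By \eqref{eqE}, the nonzero roots of $\phi_{\Lambda'}$ have degrees between $-1$ and a finite multiple of $\sigma_{j-1}$. Apply $\st_\sigma$ to the coefficients of $\phi_{\Lambda'}$. The result $\phi$ has integral coefficients, degree $b$ in $\tau$, and unit leading coefficient. We claim that $\phi$ is defined over $\langle L_\sigma\rangle$.

Write $E_\Lambda=\varepsilon\circ E_{\Lambda'}$, where $\varepsilon(z)=z\prod(1-z/\nu)$ and $\nu$ runs over the nonzero elements of $E_{\Lambda'}(\Lambda)$. By \eqref{eqE},
\begin{equation}\label{eqnu}
\deg\nu\ge G_{\Lambda'}(N).
\end{equation}
Applying $\st_\sigma$ to $\varepsilon$ thus gives a series $\bar\varepsilon=1+\sum_{i\ge1}\varepsilon_i\tau^i$ with $v(\varepsilon_i)\ge(q^i-1)\gamma(0)$. Such series form a group. The relation $\phi_\Lambda\varepsilon=\varepsilon\phi_{\Lambda'}$ shows that $\bar\varepsilon\phi\bar\varepsilon^{-1}$ is defined over $L_\sigma$.

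Let $\iota_1,\iota_2$ be two isometric embeddings of $\EE$ into a common field which agree on $\langle L_\sigma\rangle$. Put $w=\iota_2(\bar\varepsilon)^{-1}\iota_1(\bar\varepsilon)=1+\sum w_i\tau^i$. Then $\iota_2(\phi)w=w\,\iota_1(\phi)$. If $w\ne1$, take the largest $i\ge1$ for which $v(w_i)$ is minimal. The coefficient of $\tau^{i+b}$ has valuation $v(w_i)$ on the right side, and larger valuation on the left side. So $w=1$ and $\iota_1(\phi)=\iota_2(\phi)$. The claim follows from Lem. \ref{lconj}.

\textbf{Step 2:} the series. Write
$$E_{\Lambda'}(t^Nz)^{1/\sigma}=\sum_{i\in\us\ZZ}a_iz^{q^i}.$$
The maximum of $\deg a_i+q^iR$ is $G_{\Lambda'}(N+R)/\sigma$. Given $R_0\in\RR$ and $\epsilon>0$, there is a standard $I$ such that
\begin{equation}\label{eqtail}
\deg a_i+q^iR_0\le\epsilon\quad\text{for all } i\in\us\ZZ\text{ with }|i|>I.
\end{equation}
Indeed, for $i>I$ use $R=R_0+1$, and for $i<-I$ use any $R$ with $\gamma(R)<\epsilon/2$. Hence $\Psi=\sum_{i\in\ZZ}\st(a_i)\tau^i$ is tempered, and $\gamma_\Psi=\gamma$. The functional equation of $E_{\Lambda'}$ gives $\phi\Psi=\Psi t$. By \eqref{eqtail}, whenever $\st z$ is defined we have
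\begin{equation}\label{eqev}
\Psi(\st z)\equiv\st_\sigma E_{\Lambda'}(t^Nz).
\end{equation}

\textbf{Step 3:} the values. Let $U=Ku_1+\cdots+Ku_b$. Each element of $U$ is $\st z$ for some $z\in\us K\cdot\Lambda'$. The element $t^Nz$ differs from a point of $\Lambda'$ by an element of degree at most $\deg\mu_b$. So \eqref{eqE} and \eqref{eqev} give $\Psi(\st z)\equiv0$.

Now let $b<i\le b_j$. Put $z=t^{-N-l}\mu_i$, where the standard integer $l\ge0$ is so large that $\gamma(\st\deg z)<\gamma(0)/3$. Let $\omega=E_{\Lambda'}(t^{-l}\mu_i)$. By \eqref{eqnu},
$$\deg(\varepsilon(\omega)-\omega)\le2\deg\omega-G_{\Lambda'}(N)<0.$$
The element $\varepsilon(\omega)=E_\Lambda(t^{-l}\mu_i)$ is a root of the $l$-th iterate of $\phi_\Lambda$, so it lies in $L$. By \eqref{eqev}, $\Psi(\st z)\equiv w$ for some $w\in L_\sigma$. Since $\st z\in K^\times u_i$, we conclude by Lem. \ref{lrigid}(2), applied to the field $\langle C,L_\sigma,U\rangle$.
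\end{proof}

\begin{cor}\label{cdim}
If $C(u_1,\dots,u_n)$ has residue field $k$, then
$$\rho(C(u_1,\dots,u_n))\le1+\trdeg(L/C).$$
\end{cor}
\begin{proof}
Each place $\st_{\sigma_j}$ is injective on $C$. Let $d_j$ be the transcendence degree of $L_{\sigma_j}$ over $\st_{\sigma_j}(C)$; then $d_j\le\trdeg(L/C)$. By \eqref{eqad}, it is enough to show that $\ad(u_1,\dots,u_{b_j})\le d_j$ for all $j$. The case $j=1$ follows from Prop. \ref{pblock}.

Let $j\ge2$. Choose a tuple $h$ in $L$ which lifts a transcendence basis of $L_{\sigma_{j-1}}$ over $\st_{\sigma_{j-1}}(C)$. The valuation of any nonzero element of $C(h)$ is a finite multiple of $\sigma_{j-1}$. Hence $\st_{\sigma_j}$ maps $C(h)$ isomorphically onto a \emph{trivially valued} subfield $\kappa\subset L_{\sigma_j}$, and $\trdeg(L_{\sigma_j}/\kappa)=d_j-d_{j-1}$. The inductive step now follows from Prop. \ref{pblock} and Lem. \ref{lspec}.
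\end{proof}

\subsection{Nowhere density}\label{s33}
For $Z\subset M_C$, let $\Isog_\infty(Z)\subset M(C)$ be the set of points whose lattice has, up to homothety, the same $F_\infty$-span as the lattice of a point of $Z(C)$. It contains $\Isog(Z)$.

\begin{theorem}\label{thminf}
Let $Y,Z\subset M_C$ be closed subvarieties, with $Y$ irreducible and $\dim Z<\dim Y$. Then $\Isog_\infty(Z)\cap Y(C)$ is nowhere dense in $Y(C)$.
\end{theorem}
\begin{proof}
An $A$-lattice of rank $r$ is an $\FF_q[t]$-lattice of rank $n=r[F_\infty:K]$. Let $\widetilde Z\subset\mathbb A^n_C$ be the Zariski closure of the set of coefficient vectors of $\phi_\Lambda-t$, for all lattices $\Lambda$ representing points of $Z$. This set is the image of a $\mathbb G_m$-torsor over $Z$, so $\dim\widetilde Z\le\dim Z+1$.

Suppose that $\Isog_\infty(Z)$ is dense in a nonempty open subset of $Y(C)$. This subset contains a smooth point of $Y$. Put $d=\dim Y+1$. Near a point above it, the preimage of $Y$ in the cone over $\Omega^r$ is a $d$-dimensional submanifold of $C^r$. After shrinking, it is the graph of convergent power series on a polydisc in $d$ of the coordinates, with center $w^0$.

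Choose an internal point $w$ of the polydisc such that the real numbers
$$1,\quad\st v(w_1-w_1^0),\quad\dots,\quad\st v(w_d-w_d^0)$$
are $\QQ$-linearly independent. By density, we may assume that the corresponding point $\omega\in\us C^r$ maps into $\us\Isog_\infty(Z)$. The field $C(\st\omega)$ lies between $C(\st w)$ and its completion. So it has residue field $k$, and $\rho(C(\st\omega))=d+1$. If the polydisc is small enough, the entries of $\st\omega$ are $F_\infty$-linearly independent.

The $\us F_\infty$-span of $\omega$ contains an internal lattice $\Lambda$ representing a point of $\us Z$. Multiply $\Lambda$ by an internal power of $t$, so that Notation \ref{nblock} applies. Then $\trdeg(L/C)\le\dim\widetilde Z$. A bounded element of the span has bounded coordinates in the basis $\omega$. Hence $u_1,\dots,u_n$ is a $K$-basis of the $F_\infty$-span of $\st\omega$, and $C(u_1,\dots,u_n)=C(\st\omega)$. Cor. \ref{cdim} now gives $\dim Y+2\le\dim Z+2$, a contradiction.
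\end{proof}

\begin{cor}\label{cordeg}
Suppose in addition that $Y$ and $Z$ are defined over $\overline F$. Then for some $D$, the points of $Y(\overline F)\smallsetminus\Isog(Z)$ of degree at most $D$ over $F$ are Zariski dense in $Y$.
\end{cor}
\begin{proof}
Choose an \'etale map $\eta:Y^\circ\to\mathbb A^{\dim Y}$ over a finite extension $F'/F$, with $Y^\circ\subset Y$ open and dense. By Thm. \ref{thminf}, some nonempty open $B\subset Y^\circ(C)$ misses $\Isog(Z)$. The set $\eta(B)$ is open, so it contains an $F'$-point after enlarging $F'$. Its $F'$-points are then Zariski dense, and their preimages in $B$ have bounded degree.
\end{proof}

\section{Formal modules and the finite places}\label{sec4}
In this section, $C=\CC_\wp$. Write $O=\FF_q[[\pi]]$ for the ring of integers of $F_\wp$, and normalize $v(\pi)=1$. Let $\mm$ be the maximal ideal of $\mathcal O_C$. In \S\ref{s41}, we attach to a point of good reduction a vector space which is preserved by isogenies. In \S\ref{s42}, we use it to find many independent valuations. In \S\ref{s43}, we deduce that no nonzero power series can vanish at the point.

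\subsection{Coordinates and universal covers}\label{s41}

\begin{notation}
Let $1\le h\le r$ and $Q=q^h$. For $u=(u_0,\dots,u_{h-1})$ with $u_0=\pi$, let $X_u$ be the formal $O$-module on the additive group in which $\FF_q$ acts by scalars and
$$[\pi]_u=u_0+u_1\tau+\cdots+u_{h-1}\tau^{h-1}+\tau^h.$$
Let $\bar\phi$ be a Drinfeld module over $k$ of characteristic $\wp$ and height $h$. Choose $a\in A$ generating a positive power of $\wp$. The $O$-module $T\bar\phi=\varprojlim\bar\phi[a^m](k)$ is free of rank $r-h$. For a deformation $\phi$ of $\bar\phi$, the formula
\begin{equation}\label{eqs}
s((z_m)_m)=\lim_m\phi_{a^m}(z_m)
\end{equation}
defines an $O$-linear map from $T\bar\phi$ to the points of the formal module of $\phi$.
\end{notation}

We use Drinfeld's Serre--Tate theory \cite[Prop.~4.2, 4.5, 5.4]{Dri74} in the following form. Fix a basis of $T\bar\phi$, and an isomorphism of the formal module of $\bar\phi$ with $X_0$. Then deforming $\bar\phi$ is equivalent to giving a deformation $X_u$ of $X_0$, together with the values $s_1,\dots,s_{r-h}\in X_u$ of \eqref{eqs} on the basis. (These values are the extension classes, as in \cite{Kat81}.) Thus the completed local ring of $M$ at a $k$-point is $k[[u,s]]$. We denote a point of its residue disc by $(u,s)\in\mm^r$.

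\begin{construction}
Let $H$ be the group $\mm$, made into an $F_\wp$-vector space by $\pi\cdot T=T^Q$. The function $v(T)^{-1/h}$ is an ultrametric norm on $H$. Put
$$\psi_u=\lim_m\,[\pi]_u^m\tau^{-hm}=1+\sum_{i<0}a_i\tau^i.$$
The $a_i$ lie in the ideal $(u)$ of $\FF_q[[u]]$ and tend to $0$, and $\psi_u\tau^h=[\pi]_u\psi_u$. The map $T\mapsto(\psi_u(T^{1/Q^m}))_m$ is an isomorphism $H\simeq\varprojlim_\pi X_u(\mm)$, with inverse $(z_m)\mapsto\lim z_m^{Q^m}$. So $\psi_u:H\to X_u(\mm)$ is $O$-linear and surjective, and its kernel $\Lambda_u$ is free of rank $h$.

Define $V(u,s)\subset H$ to be the $F_\wp$-span of $\Lambda_u$ and the preimages of $s_1,\dots,s_{r-h}$. It has dimension at most $r$.
\end{construction}

\begin{lemma}\label{lisog}
If the Drinfeld modules at $(u,s)$ and $(u',s')$ are isogenous, then $\delta V(u,s)\subset V(u',s')$ for some nonzero $\delta\in\FF_Q\{\{\tau\}\}$.
\end{lemma}
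\begin{proof}
The isogeny is a polynomial over $\mathcal O_C$ with unit leading coefficient, and it commutes with \eqref{eqs}. It induces a homomorphism $P:X_u\to X_{u'}$ with nonzero reduction. Modulo the ideal $(u,u')$, the series $P$ commutes with $\tau^h$, so it is congruent to some nonzero $\delta\in\FF_Q\{\{\tau\}\}$. The limit defining $\psi$ then gives $P\psi_u=\psi_{u'}\delta$.
\end{proof}

\begin{defn}
\begin{enumerate}
\item A tuple $z\in\EE^m$ is \emph{free} if $\rho(k(z))=m$.
\item An internal point $(u,s)$ is \emph{generic} if $V(u,s)$ has a basis $e_1,\dots,e_r$ such that, for some scale $\beta$, we have $v(e_i)\asymp\beta$ for all $i$ and $\st_\beta(e)$ is free.
\end{enumerate}
\end{defn}

\begin{rem}\label{rfree}
Let $z$ be a free tuple with entries of positive valuation. Subtuples of $z$ are free, by Lem. \ref{lrank}(1). An invertible $F_\wp$-linear change of $z$ does not change $\langle z\rangle$. So $z$ is $F_\wp$-linearly independent, and every linearly independent tuple in its span is free.

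Suppose now that $(u,s)$ is generic, and let $\beta'$ be any scale. The elements $\st_{\beta'}(\lambda)$, for $\lambda\in V(u,s)$ with $v(\lambda)\succeq\beta'$, lie in the span of $\tau^j\st_\beta(e)$ for one fixed $0\le j<h$. To see this, write $\beta/\beta'=q^jQ^N$. The coordinates of $\pi^N\lambda$ in the basis $e$ are bounded, because $\st_\beta(e)$ is linearly independent. Hence \emph{every linearly independent tuple of such elements is free}.
\end{rem}

\begin{lemma}\label{lgen}
Let $x=(u,s)$ be an internal point whose entries have valuation $\asymp1$, and suppose $\st x$ is free. Then every internal point isogenous to $x$ is generic.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_h$ be a basis of $\Lambda_u$, and choose $e_{h+j}$ with $\psi_u(e_{h+j})=s_j$. Since $\psi_u(T)\equiv T$ modulo $(u)$, no $v(e_i)$ is infinitesimal. Write a bar for standard parts. Then
$$[\pi]_{\bar u}(X)=\prod_{c\in\FF_q^h}\Big(X-\psi_{\bar u}\big(\textstyle\sum_{i\le h}c_i\bar e_i^{1/Q}\big)\Big).$$
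Given $\bar e$, this equation has at most one solution $\bar u$ of positive valuation in any complete extension, even if $\bar u_0$ is allowed to vary. Indeed, for $u'\ne u''$ and $v(T)>0$ we have $v(\psi_{u'}(T)-\psi_{u''}(T))>v(u'-u'')$. By Lem. \ref{lconj}, the entries of $\bar u$ lie in $\langle\bar e\rangle$, and then so do those of $\bar s$. Hence $\bar e$ is free.

Let $y$ be isogenous to $x$. By Lem. \ref{lisog}, $V(y)$ has a basis $\tau^N\delta_0e$, with $N\in\us\ZZ$ and $\delta_0$ an internal element of the compact group $\FF_Q\{\{\tau\}\}^\times$. Since $\langle\st(\delta_0e)\rangle=\langle\bar e\rangle$, the point $y$ is generic.
\end{proof}

\subsection{Independent valuations}\label{s42}
Let $u\in\mm^h$, and write $\psi=\psi_u$ and $\Lambda=\Lambda_u$. Give $\Lambda$ the Haar measure of mass $1$. For $T\notin\Lambda$, we have
$$\psi(T)=\prod_{\lambda\in\Lambda/\pi^m\Lambda}\psi\big((T-\lambda)^{1/Q^m}\big).$$
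For $m$ large, each factor has valuation $Q^{-m}v(T-\lambda)$. Hence $v(\psi(T))=\int_\Lambda v(T-\lambda)\,d\lambda$. Put $G(x)=\int_\Lambda\min(x,v(\lambda))\,d\lambda$ for $x>0$. Then $G(x)$ is the minimum of $v(a_i)+q^ix$ over the terms $a_i\tau^i$ of $\psi$, and
\begin{equation}\label{eqpsi}
v(\psi(T))=G\big(\max\nolimits_{\lambda\in\Lambda}v(T-\lambda)\big).
\end{equation}

Choose an orthogonal basis $\lambda_1,\dots,\lambda_h$ of $\Lambda$, with valuations $\nu_1\le\cdots\le\nu_h$. The function $G$ is concave, with right derivative $G'(x)=[\Lambda:\Lambda^{v>x}]^{-1}$. For $x<\nu_h$, we have $G'(x/Q)\le q^{h-1}G'(x)$. Also, the valuations of the nonzero roots of $[\pi]_u$ add up to $1$, and the largest is $G(\nu_h/Q)$. Therefore
\begin{equation}\label{eqG}
G(x/Q)\le G(x)/q\quad(x\le\nu_h),\qquad 1/Q\le G(\nu_h/Q)\le1.
\end{equation}

\begin{prop}\label{pval}
Let $(u,s)$ be a generic internal point. Let $S$ be the span of $s_1,\dots,s_{r-h}$ in $X_u$ over the \emph{standard} ring $O$, and suppose that every nonzero element of $S$ has finite valuation. Let $L\subset\us C$ be an algebraically closed field containing $u$ and $S$. Then there are scales $\sigma_1\ll\cdots\ll\sigma_m\preceq1$ with $\sum_j\rho(L_{\sigma_j})\ge r$.
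\end{prop}
\begin{proof}
\textbf{Step 1:} a filtration. Define $F_\wp$-subspaces of $V(u,s)$ by
$$\cL=\bigcup_{l\in\mathbb N}\pi^{-l}\psi^{-1}(S),\qquad\cL_0=\bigcap_{l\in\mathbb N}\pi^l\Lambda.$$
Then $\dim\cL/\cL_0=r$. Since $[\pi]_u$ is a polynomial over $L$, we have $\psi(\cL)\subset L$. For a scale $\beta$, let $W_\beta$ (resp. $U_\beta$) be the space of all $\st_\beta(\lambda)$ with $v(\lambda)\succeq\beta$ and $\lambda\in\cL$ (resp. $\lambda\in\cL_0$).

Each nonzero class in $\cL/\cL_0$ has a representative of maximal valuation. Indeed, extend $\lambda_1,\dots,\lambda_h$ to an orthogonal basis of $V(u,s)$. Adding elements of $\cL_0$ either can remove a given coordinate, or cannot change its order. So the filtration of $\cL/\cL_0$ by the conditions $v\succeq\beta$ has graded pieces $W_\beta/U_\beta$, and
\begin{equation}\label{eqsum}
\sum_\beta\dim W_\beta/U_\beta=r,
\end{equation}
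where $\beta$ runs over the scales modulo $\asymp$.

Only scales $\beta\preceq\nu_h$ contribute. For let $\lambda\in\cL$ with $v(\lambda)\gg\nu_h$. For all $l\in\mathbb N$, \eqref{eqG} gives $v(\psi(\pi^{-l}\lambda))\ge1/Q$. Applying $[\pi]_u^l$, we see that $\psi(\lambda)$ has infinite valuation. By the hypothesis on $S$, it is killed by a standard power of $\pi$. Nonzero torsion points have valuation at most $1$, so $\psi(\lambda)=0$. The same holds for each $\pi^{-l}\lambda$, so $\lambda\in\cL_0$.

For $\beta\preceq\nu_h$, choose a scale $\sigma\asymp G(\beta)$. By \eqref{eqG} and concavity, $\sigma\preceq1$, and inequivalent $\beta$ give inequivalent $\sigma$. Let $b<h$ be the number of $i$ with $\nu_i\ll\beta$. Suitable multiples of $\lambda_1,\dots,\lambda_b$ show that $\dim U_\beta\ge b$. By \eqref{eqsum}, it remains to prove
\begin{equation}\label{eqgoal}
\dim W_\beta\le\rho(L_\sigma)+b.
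\end{equation}

\textbf{Step 2:} a recurrence. Write $\psi(T^\beta)^{1/\sigma}=\sum_{i\in\us\ZZ}\alpha_iT^{q^i}$. Put $\bar\alpha_i=\st\alpha_i$ for $i\in\ZZ$, and $\bar u_j=\st_\sigma u_j\in L_\sigma$. For real $R>0$, the minimum of $v(\alpha_i)+q^iR$ has standard part $\gamma(R)=\st(G(\beta R)/\sigma)$. This is positive, and it tends to $0$ as $R\to0$.

The $\FF_q$-span of $\pi^{-1}\lambda_{b+1},\dots,\pi^{-1}\lambda_h$ gives $q^{h-b}$ roots of $[\pi]_u$. By \eqref{eqpsi}, their valuations are at least $G(\nu_{b+1}/Q)\succeq\sigma$. So we can fix a real $c$ with $0<c<\gamma(1)$ and $v(\bar u_j)\ge c$ for all $j<h-b$. Modulo elements of valuation $\ge c$, the relation $\psi\tau^h=[\pi]_u\psi$ reads
\begin{equation}\label{eqrec}
\bar\alpha_i-\bar\alpha_i^Q\equiv\sum_{l=1}^b\bar u_{h-l}\,\bar\alpha_{i+l}^{\,q^{h-l}}.
\end{equation}

\textbf{Step 3:} approximation. Fix $R>0$ with $\gamma(R)<c$, and a basis $T_1,\dots,T_d$ of $W_\beta$. Let $l\in\mathbb N$ be arbitrary, and put $T_j'=T_j^{1/Q^l}\in W_\beta$. Let $R_0$ be the minimum of $R$ and the $v(T_j')$. For a large standard $I$, we have $v(\alpha_i)+q^iR_0\ge c$ whenever $|i|>I$. For $i>I$ this holds because $\alpha_i$ is integral, and for $i<-I$ it holds because $c<\gamma(1)$.

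Let $L'$ be the algebraic closure of $L_\sigma(\bar\alpha_{I+1},\dots,\bar\alpha_{I+b})$ in $\EE$. By \eqref{eqrec}, Hensel's lemma and descending induction, there are $\alpha_i'\in L'$ with $v(\alpha_i'-\bar\alpha_i)\ge c$ for all $i\le I$. Put $P=\sum_{|i|\le I}\alpha_i'\tau^i$. Since $\psi(\cL)\subset L$, there are $w_j\in L_\sigma$ with $v(P(T_j')-w_j)\ge c$. Moreover $P$ maps the disc $\{v\ge R\}$ onto the disc $\{v\ge\gamma(R)\}$. So the equation $P(X)=w_j$ has a solution with $v(X-T_j')\ge R$, and this solution lies in $L'$.

Thus each $T_j$ is approximated, up to valuation $Q^lR$, by an element of a field $L'$ with $\rho(L')\le\rho(L_\sigma)+b$. The tuple $(T_j)$ is free by Rem. \ref{rfree}. For $l$ large, Lem. \ref{lrank}(3) gives \eqref{eqgoal}.
\end{proof}

\subsection{Nowhere density}\label{s43}
An isogeny class meets infinitely many residue discs. The following ring lets us treat them together.

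\begin{construction}\label{cring}
Let $\cA$ be a domain containing $k$. Let $\iota_i:\cA\to k$ be a sequence of $k$-algebra maps such that, for each $a\ne0$, we have $\iota_i(a)\ne0$ for almost all $i$ (in the sense of the ultrafilter). Put
$$\cR=\varinjlim_{a\ne0}\cA[1/a][[x_1,\dots,x_r]].$$
For $y=(y_i)\in\us\mm^r$, there is an evaluation map $\cR\to\us C$, given by $f\mapsto f(y):=(\iota_i(f)(y_i))_i$.
\end{construction}

\begin{lemma}\label{lnoeth}
$\cR$ is a noetherian local domain of dimension at most $r$.
\end{lemma}
\begin{proof}
It is a local domain with maximal ideal $(x_1,\dots,x_r)$. Let $f\neq0$. After a substitution $x_j\mapsto x_j+x_r^{n_j}$ for $j<r$, we have $f(0,\dots,0,x_r)\ne0$. Invert its lowest coefficient. By Weierstrass division, $\cR/(f)$ is finite over the analogous ring in $r-1$ variables. So $\cR$ is noetherian, by induction on $r$.
\end{proof}

\begin{prop}\label{pnonzero}
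If $y=(u,s)$ is generic and $0\ne f\in\cR$, then $f(y)\ne0$.
\end{prop}
\begin{proof}
Suppose $f(y)=0$. After localizing $\cA$, we may assume that $f$ has coefficients in $\cA$. We give the variables the same names as the coordinates; in particular the first variable is $\pi$. The difficulty is that $S$ may contain elements of infinite valuation, so that Prop. \ref{pval} does not apply to $y$.

\textbf{Step 1:} The elements of $S$ whose valuation is not infinitesimal form a submodule. We change the basis of $S$, and then multiply it by a standard power of $\pi$. In this way we arrange that $s=(s',s'')$, where $v(s'')\ge5$ and every nonzero $O$-combination of $s'$ has infinitesimal valuation. These operations do not change $V(u,s)$. They are finite free on $\cA[[u,s]]$, so we can replace $f$ by its norm.

Let $\exp_u=\sum e_i\tau^i$ be the exponential of $X_u$. The recursion $(\pi^{q^i}-\pi)e_i=\sum_{j=1}^hu_je_{i-j}^{q^j}$, with $u_h=1$, shows that $\pi^{q^i-1}e_i\in\FF_q[[u]]$. So $E(X)=\exp_u(\pi^2X)$ lies in $\pi^2X+\pi^3X^2\,\FF_q[[u,X]]$. It is an $O$-linear bijection from $\mm$ onto $\pi^2\mm\subset X_u(\mm)$.

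Write $s''=E(\ell)$. Then $v(\ell)\ge3$. The entries of $\ell$ are linearly independent over $\us F_\wp$, because $\dim V(u,s)=r$. Choose an orthogonal basis $\ell^\sharp$ of their span, with valuations in $[1,2)$. Then $\ell=g\ell^\sharp$, where $g$ is a matrix over $\pi\cdot\us O$ with $\det g\ne0$. The point
$$y^\sharp=(u,s',E(\ell^\sharp))$$
has $V(y^\sharp)=V(y)$, and it satisfies the hypotheses of Prop. \ref{pval}.

\textbf{Step 2:} We find a nonzero $f^\sharp\in\cA[[u,s',X]]$ whose value at $(u,s',\ell^\sharp)$ has infinite valuation. Let $\Gamma$ be a matrix of variables, and put
$$\widetilde f=f(u,s',E(\Gamma X))\in\mathcal N[[\pi,\Gamma]],\qquad\mathcal N=\cA[[u_1,\dots,u_{h-1},s',X]].$$
An $\FF_q$-linear form $\chi$ on $\mathcal N$, applied to the coefficients, gives $\chi(\widetilde f)\in O[[\Gamma]]$. The ideal $J$ generated by all these elements has finitely many generators $P_l=\chi_l(\widetilde f)$. The module $\mathcal N[[\pi,\Gamma]]$ is the completion of a free $O[[\Gamma]]$-module, and all coordinates of $\widetilde f$ lie in $J$. By the Artin--Rees lemma, we can write
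\begin{equation}\label{eqPR}
\widetilde f=\sum_lP_lR_l,\qquad R_l\in\mathcal N[[\pi,\Gamma]].
\end{equation}
Since $f\ne0$ and $\det g\ne0$, the series $\widetilde f$ does not vanish at $\Gamma=g$. So some $P_l(g)$ is nonzero. Say $P_1(g)$ has the least valuation, and put
$$c_l=P_l(g)/P_1(g)\in\us O,\qquad f^\sharp=\sum_l\st(c_l)\,R_l|_{\Gamma=\st g}.$$
Apply $\chi_1$ to \eqref{eqPR}, evaluate at $g$, divide by $P_1(g)$, and take standard parts. This gives $\chi_1(f^\sharp)=1$, so $f^\sharp\ne0$. On the other hand, $\sum_lc_lR_l$ vanishes at $(u,s',\ell^\sharp,g)$. The differences $c_l-\st c_l$ and $g-\st g$ have infinite valuation. Hence so does $f^\sharp(u,s',\ell^\sharp)$.

\textbf{Step 3:} Evaluate $\cR$ at $(u,s',\ell^\sharp)$, and let $L$ be the algebraic closure of the fraction field of the image. By Prop. \ref{pval} for $y^\sharp$, the finite scales contribute at least $r$ to the sum in Lem. \ref{lrank}(2). If the value of $f^\sharp$ is zero, then the image has dimension less than $r$, and $\rho(L)\ge r$. If the value is nonzero, then an infinite scale contributes as well, and $\rho(L)\ge r+1$. Both cases contradict Lem. \ref{lrank}(1) and Lem. \ref{lnoeth}.
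\end{proof}

\begin{theorem}\label{thmfin}
Let $\wp$ be prime to the level, and let $Z\subset M_{\overline{F_\wp}}$ be a closed subvariety with $\dim Z<r-1$. Then $\Isog(Z)\cap M(\mathcal O_C)$ is nowhere dense in $M(\mathcal O_C)$.
\end{theorem}
\begin{proof}
Suppose that $\Isog(Z)$ is dense in a ball inside a residue disc of height $h$. Choose a center whose coordinates are algebraic over $k(\pi)$. Add to the $r-1$ coordinates other than $\pi$ small elements of $\us C$, whose valuations have standard parts that are $\QQ$-linearly independent together with $1$. By density, we obtain in this way $x\in\us\Isog(Z)$ with $\st x$ free. Let $y=(y_i)\in\us Z(C)$ be isogenous to $x$. The $y_i$ have good reduction $\bar y_i$ of height $h$. By Lem. \ref{lgen}, $y$ is generic, for any choice of the coordinates of \S\ref{s41} at the points $\bar y_i$. It remains to choose these coordinates in one family.

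Let $\mathfrak p\subset\mathcal O(M_k)$ be the prime ideal of functions vanishing at almost all $\bar y_i$. Let $\cA$ be the integral closure of $\mathcal O(M_k)/\mathfrak p$ in an algebraic closure of its fraction field. Extend almost all $\bar y_i$ to maps $\iota_i:\cA\to k$. Each nonzero element of $\cA$ divides a nonzero element of $\mathcal O(M_k)/\mathfrak p$, so Construction \ref{cring} applies. We may invert finitely many nonzero elements of $\cA$.

\'Etale coordinates on $M$ now give a map $\Spf\cA[[\pi,z_1,\dots,z_{r-1}]]\to M$ which specializes under $\iota_i$ to the completion at $\bar y_i$. Let $\mathfrak a=(\pi,z)$. We may assume that the universal Drinfeld module is on a trivial line bundle, and has constant height $h$ modulo $\mathfrak a$. Its \'etale Tate module over $\cA$ is then constant.

We put its formal module in the form $X_u$. First, averaging over $\FF_q^\times$ makes $\FF_q$ act by scalars. Next, modulo $\mathfrak a$, the equation $\theta[\pi]=\tau^h\theta$ for an invertible series $\theta$ amounts to successive monic equations for its coefficients, and these are solvable in $\cA$. Finally, suppose $[\pi]=[\pi]_u+\eta\tau^h$, where $u$ has entries in $\mathfrak a$ and $\eta$ has coefficients in $\mathfrak a^n$. Conjugating by $1-\eta$ removes $\eta$ modulo $\mathfrak a^{n+1}$, and this process converges.

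Together with \eqref{eqs}, we get elements $u,s$ of $\mathfrak a$ which specialize under $\iota_i$ to coordinates as in \S\ref{s41}. So their Jacobian with respect to $(\pi,z)$ is nonzero modulo $\mathfrak a$. After inverting it, $\cA[[\pi,z]]=\cA[[u,s]]$.

Choose a non-zero-divisor in $\mathcal O(M_O)$ which vanishes on $Z$. Its image in each completed local ring is nonzero, so its pullback $f\in\cA[[u,s]]$ is nonzero. But $f(y)=0$, which contradicts Prop. \ref{pnonzero}.
\end{proof}

\end{document}
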